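# Extended 3-dimensional bordism and modular objects via the Kirby calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the oriented bordism bicategory of 1-, 2- and 3-manifolds is freely generated, as a symmetric monoidal bicategory, by an anomaly-free modular object. Such an object determines a ribbon category, whose graphical calculus turns surgery diagrams into 2-morphisms. These account for all 2-morphisms, and the Kirby moves follow from the relations. No higher Cerf theory is needed. We deduce that the modular and 2-Morse presentations are equivalent.

**Contents.** 1. Introduction · 2. The modular presentation · 3. Geometric realization · 4. Ribbon graphs · 5. Surgery · 6. The 2-Morse presentation

## 1. Introduction

Let $\mathbf{Bord}^{\mathrm{or}}_{123}$ be the symmetric monoidal bicategory of closed oriented 1-manifolds, oriented bordisms between them, and diffeomorphism classes of oriented 3-dimensional bordisms with corners. Bartlett, Douglas, Schommer-Pries and Vicary [2] study two finite presentations for it:

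- the *2-Morse presentation* $\mathcal F$, which comes from higher Cerf theory and has 132 relations;
- the much smaller *anomaly-free modular presentation* $\mathcal O$, recalled in Definition 3.

Let $\mathbf F(\mathcal H)$ denote the symmetric monoidal bicategory presented by $\mathcal H$. We reprove the two main statements of [2].

**Theorem 1.** *Geometric realization is a symmetric monoidal equivalence $\mathbf F(\mathcal O)\simeq\mathbf{Bord}^{\mathrm{or}}_{123}$.*

**Theorem 2.** *There is a symmetric monoidal equivalence $\mathbf F(\mathcal F)\simeq\mathbf F(\mathcal O)$.*

In [2], Theorem 2 is proved by deriving the relations of $\mathcal F$ one by one. Theorem 1 is then deduced from an equivalence $\mathbf F(\mathcal F)\simeq\mathbf{Bord}^{\mathrm{or}}_{123}$ whose proof is left to a companion paper. Lim [12] reports that this missing step is to be completed by Bartlett, Douglas and Sytilidis, using the Cerf-theoretic work of Haïoun [8] and Sytilidis [16].

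We go in the opposite order. Our proof of Theorem 1 takes only definitions from [2]. Its two substantial inputs are classical: the graphical calculus of ribbon categories, and Kirby's theorem. Theorem 1 then gives all 132 relations at once, since they are identities between bordisms. For the converse half of Theorem 2 we read the elementary relations of $\mathcal F$ as in [2] (Lemma 14), and replace the two difficult steps by one short computation.

One correction to [2] is needed. That paper lists a single hexagon axiom, on the grounds that the twist implies the other. It does not (Remark 4), so we take $\mathcal O$ to contain both, as the word "braided" intends.

The idea of the proof is that nine of the generating 2-morphisms are complements of embeddings of handlebodies, so they act on knotted graphs in $S^3$ by local moves. The pants counit $\epsilon$ turns a cycle of the graph into a surgery curve. It can do so in two ways, and their equality is the handle slide. Modularity disposes of the remaining generators, while Pivotality and Anomaly-freeness give the blow-up moves.

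The closest earlier work is that of Lim [12], who uses ribbon graphs and surgery, following Reshetikhin and Turaev [14], to avoid Cerf theory for *linear* representations. Lim also proves that realization is full, but not that it is faithful. Kirby calculus was used to present categories of connected cobordisms by Kerler [9] and by Bobtcheva and Piergallini [4]. Our ribbon category is a substitute for the internal string diagrams of [3] that needs no linear representation. Its duality comes from the theory of autonomous pseudomonoids [6], and our moves resemble the operations on knotted trivalent graphs [17].

1.1. **Outline.** Section 2 recalls $\mathcal O$, and Section 3 realizes it by bordisms. Section 4 assigns a 2-morphism to each knotted graph. Section 5 extends this to surgery diagrams and proves Theorem 1. Section 6 proves Theorem 2.

## 2. The modular presentation

In this section we fix notation, recall $\mathcal O$, and prove the two algebraic identities that we need.

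2.1. **Conventions.** We use quasistrict symmetric monoidal 2-categories [1, 15]. Juxtaposition denotes composition of 1-morphisms and whiskering, and $\circ$ denotes composition of 2-morphisms; both are read from right to left. The symmetry is $\sigma$. The unit object and its identity 1-morphism are both written $\varnothing$.

A 1-morphism is a *wire diagram*, meaning an acyclic directed graph with ordered ports and with generators as vertices, together with an ordering of the vertices by height. Two orderings differ by exchanges of consecutive vertices. Two such sequences of exchanges differ by Coxeter relations, which the interchangors satisfy. So an isomorphism of wire diagrams induces a well-defined 2-isomorphism, natural in 2-morphisms applied to subdiagrams.

We suppress these isomorphisms, and we omit whiskering when the location is clear. By *interchange* we mean that 2-morphisms applied side by side, or one above the other, commute.

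**Definition 3.** The presentation $\mathcal O$ has the following generators.

- An object $X$, with identity 1-morphism $1$.
- 1-morphisms $m\colon X\otimes X\to X$ (pants), $d\colon X\to X\otimes X$ (copants), $u\colon\varnothing\to X$ (cup) and $t\colon X\to\varnothing$ (cap).
- Invertible 2-morphisms
$$\alpha\colon m(m\otimes1)\Rightarrow m(1\otimes m),\quad \lambda\colon m(u\otimes 1)\Rightarrow1,\quad \rho\colon m(1\otimes u)\Rightarrow 1,\quad \beta\colon m\Rightarrow m\sigma,\quad\theta\colon1\Rightarrow1.$$
- 2-morphisms
$$\eta\colon1\otimes1\Rightarrow dm,\qquad\epsilon\colon md\Rightarrow1,\qquad\nu\colon\varnothing\Rightarrow tu,\qquad\mu\colon ut\Rightarrow1,$$
and $\eta^\dagger,\epsilon^\dagger,\nu^\dagger,\mu^\dagger$ in the opposite directions.

The dagger of an invertible generator is its inverse, and daggers reverse the order of a composite. Subscripts $l$ and $r$ refer to the left and right inner wires of $md$. For $k,k'\colon1\Rightarrow1$ put
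$$k*k':=\epsilon\circ k_l\circ k'_r\circ\epsilon^\dagger,\qquad\text{and put}\qquad\pi:=\mu\circ\mu^\dagger .$$
Besides the inverse laws, the relations are these.

- (Monoidal) The pentagon and triangle axioms.
- (Balanced) Both hexagon axioms, $\theta m=\beta^2\circ m(\theta\otimes\theta)$, and $\theta u=\mathrm{id}$.
- (Ribbon) $tm(\theta\otimes1)=tm(1\otimes\theta)$.
- (Biadjoint) The pairs $(\eta,\epsilon)$, $(\epsilon^\dagger,\eta^\dagger)$, $(\nu,\mu)$, $(\mu^\dagger,\nu^\dagger)$ are the units and counits of adjunctions $m\dashv d$, $d\dashv m$, $u\dashv t$, $t\dashv u$.
- (Rigidity) The mates
$$\phi_l:=\epsilon\circ\alpha\circ\eta\colon(m\otimes1)(1\otimes d)\Rightarrow dm,\qquad\phi_r:=\epsilon\circ\alpha^{-1}\circ\eta\colon(1\otimes m)(d\otimes1)\Rightarrow dm$$
have inverses $\phi_l^\dagger$ and $\phi_r^\dagger$.
- (Pivotality) $t(\pi*\mathrm{id})u=\mathrm{id}=t(\mathrm{id}*\pi)u$.
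- (Modularity) $\theta*\theta^{-1}=\pi=\theta^{-1}*\theta$.
- (Anomaly-freeness) $t(\theta*\mathrm{id})u=\mathrm{id}$.

**Remark 4.** Neither hexagon follows from the other relations. In the bicategory of finite sets and matrices of complex vector spaces, take $X=\mathbb F_2^6$. Let $m,u$ be addition and zero, let $d,t$ be their transposes, and let $\alpha,\lambda,\rho,\eta,\epsilon,\nu,\mu$ be the evident maps. Let $\eta^\dagger,\epsilon^\dagger,\nu^\dagger,\mu^\dagger$ be the transposed maps multiplied by $8,\frac18,\frac18,8$. Then $\pi=8\delta_0$, and $*$ is $\frac18$ times convolution of functions. Put
$$\theta(x)=(-1)^{x_1x_2x_3+x_1x_4+x_2x_5+x_3x_6},\qquad \beta(x,y)=(-1)^{x_1x_2y_3+x_1x_3y_2+x_2x_3y_1+x_1y_4+x_2y_5+x_3y_6}.$$
We have $\theta(x+y)=\beta(x,y)\beta(y,x)\theta(x)\theta(y)$. Summing first over $x_4,x_5,x_6$ gives $\sum_x\theta(x)=8$ and $\sum_x\theta(x)\theta(x+y)=64\,\delta_0(y)$. So every relation holds except one hexagon, which fails because $\beta$ is multiplicative in $y$ but not in $x$. Both hexagons hold for bordisms, so Theorem 1 would be false with only one.

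2.2. **Two identities.** The *drilling generators* are $\alpha,\lambda,\rho,\beta,\theta$, their inverses, and $\epsilon^\dagger,\eta^\dagger,\mu^\dagger,\nu^\dagger$. A composite of these is a *drilling 2-morphism*; examples are $\phi_l^\dagger$ and $\phi_r^\dagger$.

The adjunction equations give the following identities, and their mirror images for $\phi_r$:
$$\epsilon m\circ m\phi_l=m(1\otimes\epsilon)\circ\alpha,\qquad m\phi_l^\dagger\circ\epsilon^\dagger m=\alpha^{-1}\circ m(1\otimes\epsilon^\dagger).\tag{1}$$

The 2-morphisms
$$\kappa:=\lambda\circ\mu_l^\dagger\circ\epsilon^\dagger\colon1\Rightarrow(t\otimes1)d,\qquad\kappa':=\rho\circ\mu_r^\dagger\circ\epsilon^\dagger\colon1\Rightarrow(1\otimes t)d$$
are mates of $\lambda$ and $\rho$, so they are invertible. Put $c:=du$ and $e:=tm$. Then
$$z:=\phi_r^\dagger\circ\lambda^{-1}\circ\kappa'\colon1\Rightarrow Z:=(1\otimes e)(c\otimes1),\qquad\bar z:=\phi_l^\dagger\circ\rho^{-1}\circ\kappa\colon1\Rightarrow\bar Z:=(e\otimes1)(1\otimes c)\tag{2}$$
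are invertible. In particular $X$ is self-dual.

Let $T:=tmdu$ be the torus, and put $\omega:=\nu^\dagger\circ t\epsilon u\colon T\Rightarrow\varnothing$. Define a drilling 2-morphism $\zeta_l$ by
$$md\xRightarrow{\rho^{-1}}mdm(1\otimes u)\xRightarrow{\phi_l^\dagger}m(m\otimes1)(1\otimes du)\xRightarrow{\alpha}m(1\otimes mdu)\xRightarrow{\mu^\dagger}m(1\otimes u)\otimes T\xRightarrow{\rho}1\otimes T.\tag{3}$$
Let $\zeta_r\colon md\Rightarrow T\otimes1$ be its mirror image. The next lemma is a variant of the daggers of Lemmas 14 and 17 of [2].

**Lemma 5.** *The following hold.*

(i) $\omega\circ\zeta_l=\epsilon=\omega\circ\zeta_r$.

(ii) $\phi_l\circ\mu\circ(\rho^{-1}\otimes\kappa)=\eta\circ(1\otimes(\pi*\mathrm{id}))$, *where $\mu$ joins the cup made by $\rho^{-1}$ to the cap made by $\kappa$.*

*Proof.* (i) By interchange, $\mu^\dagger$ followed by $\omega$ equals $\epsilon u$ followed by $u\nu^\dagger\circ\mu^\dagger u=\mathrm{id}$. Hence, using (1) and Rigidity,
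$$\omega\circ\zeta_l=\rho\circ m(1\otimes\epsilon u)\circ\alpha\circ\phi_l^\dagger\circ\rho^{-1}=\rho\circ\epsilon m(1\otimes u)\circ\rho^{-1}=\epsilon .$$
The second equation is the mirror image.

(ii) Apply the adjunction bijection $g\mapsto\epsilon m\circ mg$. The right side becomes $m(1\otimes(\pi*\mathrm{id}))$. By (1), the left side becomes $m(1\otimes\epsilon)\circ\alpha\circ\mu\circ(\rho^{-1}\otimes\kappa)$. Move $\alpha$ next to $\rho^{-1}$ and use the triangle axiom $\alpha\circ\rho^{-1}=\lambda^{-1}$. This leaves $m(1\otimes(\epsilon\circ\mu_l\circ\lambda^{-1}\circ\kappa))$, which is $m(1\otimes(\pi*\mathrm{id}))$. □

## 3. Geometric realization

In this section we describe the bordisms represented by the generators, and check that they satisfy the relations.

Thicken a wire diagram $f$ to a union of handlebodies $H_f$, using a ball for each vertex and a solid tube for each wire. There is a disc at each input and output, and the rest of the boundary is the surface $|f|$. Each drilling generator $g\colon f\Rightarrow f'$ determines an embedding $i_g\colon H_{f'}\to H_f$ fixing these discs:

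- for $\alpha,\lambda,\rho$ it is the evident planar diffeomorphism;
- $\beta$ crosses the two input tubes, and $\theta$ gives a tube a full twist, both in the sense we call positive;
- $\epsilon^\dagger$ drills a hole through a tube, and $\eta^\dagger$ splits $H_{dm}$ lengthwise into two tubes;
- $\mu^\dagger$ cuts a tube, and $\nu^\dagger$ deletes the ball $H_{tu}$.

Push the image of $i_g$ off $|f|$, and let $|g|$ be its complement. Composing embeddings extends this description to all drilling 2-morphisms. Realize $\eta,\epsilon,\mu,\nu$ by the time reverses of their daggers. These are the bordisms of [2, §2].

An embedding of the solid torus $H_T$, up to isotopy, is an oriented framed knot. The bordism $|\omega|$ is the solid torus in which the framing curve bounds a disc. So $|\omega|$ performs surgery.

**Example 6.** View $H_{md}$ as a thickened planar bigon. In (3), the steps $\phi_l^\dagger$ and $\alpha$ drag the incoming tube along the left arc, and $\mu^\dagger$ cuts it free. So $i_{\zeta_l}$ places $H_T$ along the bigon and runs the tube outside it, parallel to the left arc. The embedding $i_{\zeta_r}$ does the same with the right arc.

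Substituting Lemma 5(i) for $\epsilon$ gives two descriptions that we use below.

- Using $\zeta_r$, the 2-morphism $\theta*\mathrm{id}$ creates a split surgery unknot of framing $1$.
- Using $\zeta_l$, the 2-morphism $\theta^{\pm1}*\theta^{\mp1}$ twists the tube by $\pm1$ and encircles it with a $0$-framed surgery meridian.

**Proposition 7.** *These assignments define a symmetric monoidal functor $|-|\colon\mathbf F(\mathcal O)\to\mathbf{Bord}^{\mathrm{or}}_{123}$.*

*Proof.* We check the relations. The Monoidal, Balanced and Ribbon relations, and the equations for $d\dashv m$ and $t\dashv u$, assert evident isotopies of embeddings. Time reversal gives the other Biadjoint equations.

The embeddings of $\phi_l^\dagger$, $\phi_r^\dagger$, $\mu_l^\dagger\circ\epsilon^\dagger$ and $\mu_r^\dagger\circ\epsilon^\dagger$ are isotopic to diffeomorphisms. Their complements are therefore mapping cylinders, which are inverse to their time reverses. This gives Rigidity and Pivotality.

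In $\epsilon\circ\theta_l\circ\epsilon^\dagger$ the attaching circle of the 2-handle meets the belt circle of the 1-handle once. The handles cancel, and the sphere has trivial mapping class group, so Anomaly-freeness holds.

Finally, $|\pi|$ is a 2-handle followed by its dual 1-handle. This is the identity bordism of the annulus surgered along its $0$-framed core. By Example 6, whose derivation uses only relations already checked, $|\theta^{\pm1}*\theta^{\mp1}|$ differs from it by a twist. The twist is absorbed because $\theta u=\mathrm{id}$, so Modularity holds. □

## 4. Ribbon graphs

In this section we assign a 2-morphism $\langle D\rangle\colon\varnothing\Rightarrow S$ to each embedding $D$ of $H_S$ in a union of 3-spheres, where $S$ is a closed wire diagram.

4.1. **A ribbon category.** A *signed diagram* is a wire diagram whose wires are marked $+$ or $-$, with two kinds of vertices:

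- vertices $m,u,d,t$, which meet only $+$ wires and carry names;
- unnamed vertices $c\colon\varnothing\to(+,-)$ and $e\colon(-,+)\to\varnothing$.

It stands for a 1-morphism of $\mathbf F(\mathcal O)$, with $c=du$ and $e=tm$. Isomorphisms of signed diagrams must preserve signs and names.

Define a category $\mathcal T_0$ as follows. Its objects are bracketed words in letters $x,\bar x,\mathbb I$, which have sign sequences $(+)$, $(-)$ and the empty sequence. To a word $w$ associate a 1-morphism $m_w$ with target $X$ by
$$m_x=m_{\bar x}=1,\qquad m_{\mathbb I}=u,\qquad m_{vw}=m(m_v\otimes m_w).$$
A morphism $v\to w$ is a pair $(s,\gamma)$, taken up to isomorphism of $s$. Here $s$ is a signed diagram between the two sign sequences, and $\gamma\colon m_v\Rightarrow m_ws$ is a 2-morphism. Put
$$(s',\gamma')\circ(s,\gamma)=(s's,\ \gamma's\circ\gamma),\qquad(s,\gamma)\otimes(s',\gamma')=(s\otimes s',\ m(\gamma\otimes\gamma')).$$

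The associator, unitors, braiding and twist are $(\mathrm{id},\alpha)$, $(\mathrm{id},\lambda)$, $(\mathrm{id},\rho)$, $(\sigma,\beta)$ and $(\mathrm{id},\theta)$, whiskered by the $m_w$. They are natural by interchange. The Monoidal and Balanced relations say that they make $\mathcal T_0$ a balanced monoidal category. From now on we suppress its associator and unitors.

There are morphisms
$$\begin{aligned}
[m]&=(m,\mathrm{id})\colon xx\to x,&[u]&=(u,\mathrm{id})\colon\mathbb I\to x,&[c]&=(c,\epsilon^\dagger u)\colon\mathbb I\to x\bar x,\\
[d]&=(d,\epsilon^\dagger)\colon x\to xx,&[t]&=(t,\mu^\dagger)\colon x\to\mathbb I,&[e]&=(e,\mu^\dagger m)\colon\bar xx\to\mathbb I.
\end{aligned}$$
For a planar diagram $f$, write $[f]$ for the corresponding composite. A 2-morphism $g\colon s\Rightarrow s'$ acts on pairs by $g\cdot(s,\gamma):=(s',\,m_wg\circ\gamma)$. By interchange, this action commutes with composition and tensor product.

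**Lemma 8.** *If $g\colon f\Rightarrow f'$ is one of $\alpha,\lambda,\rho,\epsilon^\dagger,\mu^\dagger,\eta^\dagger,\nu^\dagger$, then $g\cdot[f]=[f']$. Also, $\beta\cdot[m]$ is $[m]$ precomposed with the braiding, and $\theta\cdot\mathrm{id}_x$ is the twist.*

*Proof.* For $\eta^\dagger$ and $\nu^\dagger$ these are the adjunction equations $m\eta^\dagger\circ\epsilon^\dagger m=\mathrm{id}$ and $u\nu^\dagger\circ\mu^\dagger u=\mathrm{id}$. The other cases hold by definition. □

The 2-morphisms (2) are built from the first seven of these generators and their inverses. Moreover $[c]$ and $[e]$ carry the same 2-morphisms as $[du]$ and $[tm]$. Hence
$$z\cdot\mathrm{id}_x=[Z],\qquad\bar z\cdot\mathrm{id}_{\bar x}=[\bar Z].\tag{4}$$

Let $\mathcal T$ be the quotient of $\mathcal T_0$ that identifies $(s,\gamma)$ with $g\cdot(s,\gamma)$ whenever $g$ is $z$ applied to a $+$ wire of $s$, or $\bar z$ applied to a $-$ wire. It is again balanced monoidal. By (4), the morphisms $[c]$ and $[e]$ make $\bar x$ dual to $x$ in $\mathcal T$. The Ribbon relation says that the twist of $\bar x$ is the dual of the twist of $x$. In any balanced category, the objects having such a dual are closed under tensor products and duals. So $\mathcal T$ is a ribbon category.

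4.2. **Straightening.** Let $S$ be a closed wire diagram of $\mathbf F(\mathcal O)$, with distinct names on its vertices. A closed signed diagram $s$ *lies over* $S$ if erasing the vertices $c,e$ and joining up the wires gives exactly $S$. The identifications defining $\mathcal T$ preserve this condition.

Each $-$ wire of such an $s$ runs from a $c$ to an $e$, and forms with them a copy of $Z$. So $s$ is $S$ with copies of $Z$ inserted along its wires. Applying $z$ for each copy gives an invertible 2-morphism $j_s\colon S\Rightarrow s$.

**Lemma 9.** *Let $(s,\gamma)\colon\mathbb I\to\mathbb I$, with $s$ lying over $S$. The composite*
$$\varnothing\xRightarrow{\nu}tu\xRightarrow{t\gamma}tus\xRightarrow{\nu^\dagger s}s\xRightarrow{j_s^{-1}}S\tag{5}$$
*depends only on the class of $(s,\gamma)$ in $\mathcal T$.*

*Proof.* We need $g\circ j_s=j_{s'}$ whenever $g\colon s\Rightarrow s'$ is an application of $z$ or $\bar z$. For $z$ this is interchange.

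Every $-$ wire leaves a vertex $c$, so the case of $\bar z$ reduces to that of $z$ once we know $(1\otimes\bar z)c=(z\otimes1)c$. By (4), both sides carry $[c]$ to $(\mathrm{id}\otimes[e]\otimes\mathrm{id})\circ([c]\otimes[c])$ in $\mathcal T_0$, and the diagram underlying this morphism has no nontrivial automorphisms. The action on $[c]$ is $g\mapsto mg\circ\epsilon^\dagger u$, which is the bijection of the adjunction $d\dashv m$. So the two sides are equal. □

4.3. **The value of an embedding.** We use the theorem of Reshetikhin and Turaev [13; 18, Theorem I.2.5]. It says that a ribbon graph, with bands and coupons coloured by objects and morphisms of a ribbon category, evaluates to a morphism that depends only on its isotopy class. The morphism is computed by cutting a projection into coupons, crossings, twists, cups and caps.

Up to isotopy, an orientation-preserving embedding $D\colon H_S\to S^3$ is a ribbon graph in $\mathbb R^3$ with a coupon for each vertex of $S$ and a band for each wire. Colour the bands by $x$, and the coupons by $[m],[u],[d],[t]$ with their names. The resulting endomorphism of $\mathbb I$ in $\mathcal T$ lies over $S$, because the other pieces of a projection contribute only $\sigma$, $c$ and $e$.

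Define $\langle D\rangle$ by (5). For an embedding in a finite disjoint union of spheres, take the tensor product over the spheres.

**Proposition 10.** *Let $D$ be an embedding of $H_S$.*

(i) *If $g\colon S\Rightarrow S'$ is a drilling 2-morphism, then $g\circ\langle D\rangle=\langle D\,i_g\rangle$.*

(ii) *Applying $\nu$ to $\langle D\rangle$ adds a new sphere containing the ball $H_{tu}$.*

(iii) *Applying $\mu$ to vertices $t$ and $u$ in different spheres forms the connected sum of the two spheres and graphs at those vertices.*

(iv) *The bordism $|\langle D\rangle|$ is the complement of $D$.*

*Proof.* (i) It suffices to treat the nine generators $g\colon f\Rightarrow f'$ of Lemma 8. In each case the part of the ribbon graph belonging to $f$ is a disc. After an isotopy it lies in standard position in a box that meets nothing else, so the evaluation of $D$ has a factor $\mathrm{id}\otimes[f]\otimes\mathrm{id}$. By Lemma 8, acting by $g$ on this factor gives the evaluation of $D\,i_g$. The copies of $Z$ lie outside $f$, so $g$ commutes with the other steps of (5).

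(ii), (iii) Let $p=(s_p,\gamma_p)\colon\mathbb I\to x$ and $q=(s_q,\gamma_q)\colon x\to\mathbb I$, and put $\delta=\nu^\dagger s_q\circ t\gamma_q\colon t\Rightarrow s_q$. Before straightening, (5) assigns to $[t]\circ p$, $q\circ[u]$ and $q\circ p$ the 2-morphisms
$$t\gamma_p\circ\nu,\qquad\delta u\circ\nu,\qquad\delta s_p\circ t\gamma_p\circ\nu .$$
The first of these uses $\nu^\dagger t\circ t\mu^\dagger=\mathrm{id}$. Taking $p=[u]$ proves (ii). For (iii), isotope the two graphs into the forms $[t]\circ p$ and $q\circ[u]$. By interchange the claim reduces to $t\mu u\circ(\nu\otimes\nu)=\nu$, which is an adjunction equation.

(iv) Let $R$ be a ribbon graph in $D^2\times[0,1]$ from $v$ to $w$, with evaluation $(s,\gamma)$. Then $\gamma$ is a drilling 2-morphism. Identify $H_{m_v}$ with $D^2\times[0,1]$. We claim that $i_\gamma\colon H_{m_ws}\to H_{m_v}$ is a thickening of $R$, with the upper ends gathered together by the tree $m_w$. For coupons, crossings, twists, $[c]$ and $[e]$ this is the definition of $i_g$. It is preserved by composition and tensor product.

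For a closed graph, $|t\gamma|$ is therefore a ball from which the graph and a smaller ball have been removed. In (5), $\nu$ attaches the outer ball and $\nu^\dagger$ fills the inner one. Finally $|j_s|$ is the diffeomorphism that straightens the zigzags. □

## 5. Surgery

In this section we show that the 2-morphisms $\varnothing\Rightarrow S$ are exactly the surgery diagrams modulo Kirby moves.

A *surgery diagram* for $S$ is an embedding $D$ of $H_{S\otimes T^{\otimes n}}$, for some $n\ge0$, in a finite disjoint union of 3-spheres. Equivalently, it is a ribbon graph of type $S$ together with a disjoint oriented framed link. Its *value* is
$$\operatorname{val}(D):=\omega^{\otimes n}\circ\langle D\rangle\colon\varnothing\Rightarrow S.$$
By Proposition 10(iv), $|\operatorname{val}(D)|$ is the complement of the graph in the manifold obtained by surgery on the link.

We use the following classical theorem. It is due to Lickorish [11], Wallace and Kirby [10]; for the form with graphs see [14] and [5, §5].

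**Theorem 11.** *Every closed connected oriented 3-manifold containing a ribbon graph is obtained by surgery on an oriented framed link in $S^3$ disjoint from a ribbon graph. If two such presentations give orientation-preservingly diffeomorphic pairs, respecting the coupons, then they are related by isotopies and the following moves:*

(K1) *sliding a band or a link component over another link component;*

(K2) *adding or removing a split unknot $U_\pm$ of framing $\pm1$;*

(K3) *reversing the orientation of a link component.*

5.1. **Invariance.**

**Proposition 12.** *The value of a surgery diagram is unchanged by* (K1)–(K3). *Moreover, applying $\pi*\mathrm{id}$ to any wire of $S$ fixes every value.*

*Proof.* (K1). Suppose that a band is to slide over a component $K$. The band may belong to the graph or to another copy of $T$. After an isotopy, a segment of the band runs along the framing push-off of $K$.

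Rotate the ribbon of $K$ about its core so that this push-off is the outer edge of its bigon. Move the vertices $d$ and $m$ of $K$ to the initial and final ends of the segment, and rotate the segment until it is coplanar with the bigon. The segment now follows the left arc or the right arc, according to whether its direction agrees with that of $K$. The slide moves it to the other arc.

By Example 6, the diagrams before and after the slide are $D'i_{\zeta_l}$ and $D'i_{\zeta_r}$, in some order. Here $D'$ is a single embedding, in which $K$ is replaced by a bigon inserted in the band. The values agree by Proposition 10(i) and Lemma 5(i).

(K2). Call a link *negligible* if adding it as a split link never changes a value. Suppose that $k\colon1\Rightarrow1$ satisfies $tku=\mathrm{id}$, and that $k$ acts on values by adding a split link $L$. Then $L$ is negligible: add a small ball $H_{tu}$ to the sphere in question, apply $k$ to its wire, and delete the ball with $\nu^\dagger$.

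By Example 6 and Proposition 10(i), $\theta*\mathrm{id}$ adds $U_+$. So $U_+$ is negligible by Anomaly-freeness.

By Modularity, $\pi*\mathrm{id}=(\theta*\theta^{-1})*\mathrm{id}$. Expanding the outer $\epsilon$ with $\zeta_r$ shows that this adds a split Hopf link with framings $1$ and $0$. That link is negligible by Pivotality, which proves the last assertion of the proposition. One slide turns it into $U_+\sqcup U_-$, so $U_-$ is negligible too. Unknots are reversible, so their orientations do not matter.

(K3). Recall that (K1) and (K2) allow us to erase any component $J$ together with a $0$-framed meridian that encircles nothing else [7, §5.1]. Indeed, sliding over the meridian unlinks and unknots $J$, and reduces its framing to $0$ or $1$. The resulting split Hopf link, after a blow-up, slides to a split union of copies of $U_\pm$. This works for all orientations and leaves the rest of the diagram as it was.

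Given a component $K$, insert a parallel copy $K'$ with the opposite orientation, together with a $0$-framed meridian $J$ of $K'$. Sliding $K$ over $K'$ turns $K$ into a $0$-framed meridian of $J$. Erasing $J$ and $K$ leaves $K'$ in place of $K$. □

5.2. **Normal form.**

**Proposition 13.** *Every 2-morphism $\varnothing\Rightarrow S$ in $\mathbf F(\mathcal O)$ is the value of a surgery diagram.*

*Proof.* The identity of $\varnothing$ is the value of the diagram with no spheres. So it suffices to show that each generator, applied anywhere, takes values to values.

- For the drilling generators and $\nu$, this is Proposition 10. It also holds for $\phi_l$, which is inverse to a drilling 2-morphism whose embedding is a diffeomorphism.
- For $\omega$ it holds by definition: a torus component of the graph becomes a link component. Hence it holds for $\epsilon=\omega\circ\zeta_l$.
- For $\mu$, use Proposition 10(iii) if the vertices $t$ and $u$ lie in different spheres. Otherwise join them by a band, so that $D=D'i_{\mu^\dagger}$. Then
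$$\mu\circ\operatorname{val}(D)=\pi\circ\operatorname{val}(D')=(\theta*\theta^{-1})\circ\operatorname{val}(D').$$
The right side involves only generators already treated.
- By Proposition 12 and Lemma 5(ii), $\eta$ acts on values as $\phi_l\circ\mu\circ(\rho^{-1}\otimes\kappa)$. □

5.3. **Proof of Theorem 1.** By the classification of 1-manifolds and surfaces, realization is essentially surjective on objects and on 1-morphisms. It remains to show that it is bijective on 2-morphisms, since it is then a symmetric monoidal equivalence by [15, Theorem 2.25].

In $\mathbf F(\mathcal O)$ every object is dualizable, by (2), and every 1-morphism has a right adjoint. Given parallel 1-morphisms $f$ and $g$, bend their inputs into outputs to obtain $\tilde f$ and $\tilde g$. Then
$$\operatorname{Hom}(f,g)\cong\operatorname{Hom}(\tilde f,\tilde g)\cong\operatorname{Hom}(\varnothing,\tilde f^*\tilde g).$$
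Realization preserves these bijections. So we need only consider $\operatorname{Hom}(\varnothing,S)$ for closed $S$.

Gluing in $H_S$ identifies a bordism $\varnothing\Rightarrow|S|$ with a closed oriented 3-manifold containing a ribbon graph of type $S$. Apply the first part of Theorem 11 to each component of this manifold. It shows that the bordism is $|\operatorname{val}(D)|$ for some $D$, so realization is full.

Now suppose that two 2-morphisms have the same realization. By Proposition 13 they are $\operatorname{val}(D)$ and $\operatorname{val}(D')$ for some $D$ and $D'$. A diffeomorphism between the realizations extends over $H_S$ by the identity, and it matches up the spheres of $D$ and $D'$. By Theorem 11, applied to each sphere, $D$ and $D'$ are related by isotopies and (K1)–(K3). By Proposition 12 their values agree. □

## 6. The 2-Morse presentation

In this section we prove Theorem 2. The presentation $\mathcal F$ is drawn in [2, Appendix A], and we use the labels given there. Its generators are those of $\mathcal O$ together with invertible 2-morphisms $\check\alpha,\check\lambda,\check\rho,\check\beta,\phi_l,\phi_r,\mathrm{II},\mathrm{III},\mathrm{III}'$. Its relations are closed under daggers and rotations.

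6.1. **From $\mathcal F$ to $\mathcal O$.** By construction, each generator of $\mathcal F$ names a bordism, and each relation records an equality of bordisms. So realization extends to $\mathbf F(\mathcal F)$. Here we use only that the relations are true, and not the Cerf-theoretic assertion that they suffice.

By Theorem 1, this functor lifts uniquely to a symmetric monoidal functor
$$K\colon\mathbf F(\mathcal F)\to\mathbf F(\mathcal O)$$
that fixes the generators of $\mathcal O$.

6.2. **From $\mathcal O$ to $\mathcal F$.** The next lemma translates the pictures of $\mathcal F$ into our notation. Each item restates a relation, or specializes one by closing off a boundary circle. We take these readings from [2, §§6.6, 6.7, 7.1–7.7] and claim no simplification of them.

**Lemma 14.** *The following hold in $\mathbf F(\mathcal F)$.*

(a) *The Monoidal, Balanced, Ribbon, Biadjoint and Rigidity relations hold, with $\phi_l,\phi_r$ given by the formulas of Definition 3. The generators $\check\alpha,\check\lambda,\check\rho,\check\beta$ are mates of $\alpha^{-1},\lambda^{-1},\rho^{-1},\beta$. Also $\pi*\mathrm{id}=\mathrm{id}=\mathrm{id}*\pi$.*

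(b) $\mathrm{II}=\phi_l\circ\theta\circ\phi_l^{-1}$, *where $\theta$ acts on the inner wire of $(m\otimes1)(1\otimes d)$.*

(c) *The automorphism $A:=\theta_l^{-1}\circ\mathrm{III}\circ\theta_l^{-1}$ of $md$ satisfies*
$$A^{\pm1}=\epsilon\, md\circ m\,\mathrm{II}^{\mp1}d\circ md\,\epsilon^\dagger ,$$
*and $\mathrm{III}'$ is given by the mirror image formula.*

(d) $A\circ\theta_r\circ A=\theta_r\circ A\circ\theta_r$.

*Proof.* (a), (b) The pentagon, triangle, twist and adjunction axioms are (T1), (ST2), (FCT1), (FCT2), (MR1) and (MR2). Closing the second input of (T5), and removing the cup with (ST2) and (CG), gives one hexagon. Its rotation is the other.

The relation (MF1) and its dagger are the equations (1). They identify $\phi_l$ and $\phi_l^{-1}$ with the two mates in the Rigidity relation. Their rotations do the same for $\phi_r$, and determine $\check\alpha$. Likewise (3DMG) determines $\check\beta$.

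The relation (CF) and its dagger say that $\check\rho^{-1}$ is both the right and the left mate of $\rho$. The left mate is $\kappa'$, and the inverse of the right mate is $\epsilon\circ\mu_r\circ\rho^{-1}$. Composing these gives $\mathrm{id}*\pi=\mathrm{id}$. The mirror image treats $\check\lambda$ and $\pi*\mathrm{id}$.

Closing the middle input of (T9) and applying (ST3) and (ST2) gives (b). Capping off $(\mathrm{ST3})^x$ and applying (b) gives the Ribbon relation.

(c) These are the Morse flip relation for $\mathrm{III}$, with its daggers and rotations, transposed across the adjunction $d\dashv m$.

(d) Conjugate (T4) by $\alpha^{-1}\circ\phi_r^{-1}$. By (T2) and the mirror image of (b), the result takes place on a twice-punctured torus attached to a pair of pants. Closing off the extra boundary circle gives (d), which is the equation (T4′) of [2]. □

Two relations remain. They are the ones for which [2] needs its analysis of modularity and its long proof of the anomalous braid relation.

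**Proposition 15.** *Modularity and Anomaly-freeness hold in $\mathbf F(\mathcal F)$.*

*Proof.* For $k\colon1\Rightarrow1$ put $\hat k:=k_r\circ\epsilon^\dagger\colon1\Rightarrow md$. By interchange $\lambda\circ\mu_l^\dagger\circ\hat k=\kappa\circ k$, so $\hat k$ determines $k$. We claim that
$$\theta_r^{\pm1}\circ\hat k=\widehat{\theta^{\pm1}\circ k},\qquad A^{\pm1}\circ\hat k=\widehat{\theta^{\mp1}*k}.\tag{6}$$
The first equation is clear.

For the second, expand $A^{\pm1}$ by (b) and (c). By interchange, $md\,\epsilon^\dagger\circ\epsilon^\dagger=\epsilon^\dagger md\circ\epsilon^\dagger$, and $k$ commutes past $\phi_l^{-1}$. The two equations (1) then give
$$A^{\pm1}\circ\hat k=m(1\otimes\epsilon)d\circ\alpha\circ(\theta^{\mp1}\otimes k)\circ\alpha^{-1}\circ m(1\otimes\epsilon^\dagger)d\circ\epsilon^\dagger ,$$
where $\theta^{\mp1}\otimes k$ acts on the two outputs of the upper $d$. Cancelling $\alpha$ against $\alpha^{-1}$ proves (6).

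Next, $k*\pi=k$. Indeed, once $\mu_r^\dagger$ has cut the right wire of $md$, the isomorphism $\rho$ turns the left wire into an output. So interchange gives $k*\pi=k\circ(\mathrm{id}*\pi)=k$. Therefore
$$A^{\pm1}\circ\hat\pi=\widehat{\theta^{\mp1}}.$$
Applying $A^{\mp1}$ gives $\hat\pi=\widehat{\theta^{\pm1}*\theta^{\mp1}}$. This is Modularity.

Finally, apply the inverse of (d) to $\hat\pi$. Since $\theta u=\mathrm{id}$, we have $\theta^{-1}\circ\pi=\pi$. By (6),
$$A^{-1}\circ\theta_r^{-1}\circ A^{-1}\circ\hat\pi=\widehat{\theta*\mathrm{id}},\qquad\theta_r^{-1}\circ A^{-1}\circ\theta_r^{-1}\circ\hat\pi=\widehat{\mathrm{id}}.$$
Hence $\theta*\mathrm{id}=\mathrm{id}$, which implies Anomaly-freeness. □

6.3. **Proof of Theorem 2.** By Lemma 14 and Proposition 15, the inclusion of generators defines a symmetric monoidal functor $L\colon\mathbf F(\mathcal O)\to\mathbf F(\mathcal F)$. It is the identity on objects and 1-morphisms. It is surjective on 2-morphisms, because Lemma 14 expresses each additional generator of $\mathcal F$ in terms of those of $\mathcal O$. Since $KL=\mathrm{id}$, the functors $K$ and $L$ are mutually inverse. □
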